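\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\Tr}{{\rm Tr}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Car}{{\mathsf C}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\renewcommand{\H}{{\mathbb H}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
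\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\begin{document}

\title[Finite monodromy]{Finite monodromy of relative differential characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f:X\to S$ be smooth and proper of relative dimension $d$ in
characteristic zero, and let $\nabla$ be a relative connection on a bundle
$E$. Bloch and Esnault put a connection on the line bundle $f_*c_{d+1}(E)$
and showed that it is flat for $d\ge 3$. We prove that for $d\ge 2$ this
line bundle with connection is independent of $\nabla$, and that it has
finite order as soon as $E$ admits an integrable connection on the
geometric generic fibre. The proof computes the $p$-curvature. We also
construct a family of surfaces for which the connection is not flat. So the
hypothesis cannot be dropped, and for arbitrary connections the range
$d\ge3$ is optimal.
\end{abstract}
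\maketitle

\section{Introduction}

Let $f:X\to S$ be a smooth proper morphism of relative dimension $d$
between smooth varieties over a field $k$ of characteristic zero, and let
$\nabla:E\to\Omega^1_{X/S}\otimes E$ be a relative connection on a vector
bundle. Starting from an analytic construction of A.~Beilinson for curves,
S.~Bloch and H.~Esnault (\cite{BE}) lift the Chern classes of $E$ to groups
$AD^n(X/S)$ of relative algebraic differential characters. They conclude
that $f_*c_{d+1}(E,\nabla)$ is an element of the group $AD^1(S)$ of line
bundles with connection, and that it is flat when $d\ge 3$
(\cite{BE}, Corollary 3.15).

Our main result is that \emph{for $\nabla$ integrable and $d\ge2$, the
element $f_*c_{d+1}(E,\nabla)\in AD^1(S)$ has finite order}. Thus the line
bundle is torsion, and its connection is flat, with regular singularities
and finite monodromy. The same holds for $f_*(P(E,\nabla)\cdot z)$, where
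$P$ is any polynomial of weight $n\ge 3$ in the Chern classes and
$z\in CH^{d+1-n}(X)$ is arbitrary. Direct images of higher codimension $m$
become torsion on integration over families of $(m-1)$-dimensional
projective varieties, provided $n>2m$. The precise statement is theorem
\ref{main}.

For connections which need not be integrable we prove two things. First,
for $d\ge2$ the class $f_*c_{d+1}(E,\nabla)$ depends on $E$ only
(proposition \ref{indep}). Finiteness therefore holds for every $\nabla$,
once $E$ carries some integrable connection on the geometric generic fibre
(corollary \ref{cor}). Second, there is a family of projective surfaces
for which $f_*c_3(E,\nabla)$ has nonzero curvature (theorem \ref{ex}).
Since finiteness fails for $d=1$, the only case left undecided is that of
$d\ge3$ with no integrable connection on the geometric generic fibre.

The subsequent work on these line bundles that we know of concerns $d=1$.
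See Freixas i Montplet and Wentworth (\cite{FW}) and Eriksson, Freixas i
Montplet and Wentworth (\cite{EFW}) over $\C$, and Travkin (\cite{Tr}) for
the $p$-curvature of the determinant bundle. In higher dimension, Iyer
(\cite{I}) and Mata (\cite{Ma}) attach invariants in $\C/\Z$ or $\R/\Z$ to
families of flat connections on a fixed manifold. The model for our
statement is Reznikov's theorem (\cite{R}; see \cite{IS} for canonical
extensions) that the secondary classes of weight $\ge2$ of a flat bundle on
a projective manifold are torsion. It does not apply here, since $E$ is
flat only along the fibres, and both the fibres and the local systems move.

Our proof uses neither harmonic metrics nor Borel's theorem. Modulo $p$,
the Azumaya property of differential operators (\cite{BMR}) provides a
horizontal flag on a cover of degree prime to $p$. There the $p$-curvature
is the difference of two transgression cochains. It vanishes by a degree
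count of the kind used for the rigidity of secondary classes of foliations
(\cite{H}), helped in the extreme case by the Deligne--Illusie splitting
(\cite{DI}). This occupies section 3. In section 4 we conclude by the rank
one case of Grothendieck's $p$-curvature conjecture (\cite{CC}, \cite{An},
\cite{Bo}). The example is in section 5.

\section{Relative Classes and Transfer}

We recall what is needed from \cite{BE}, keeping only the first two terms
of the complexes. As there, $\sK_n$ is the image of the Milnor $K$-sheaf in
its generic stalk, and cohomology is taken in the Zariski topology.
Pullback symbols on sheaves of forms are often omitted.

\begin{defn}
For a subbundle $\Omega\subset\Omega^1_X$ and $n,j\ge0$, put
$$AD^{n,j}(X,\Omega)=\H^{n+j}\big(X,\ \sK_{n+j}\xrightarrow{d\log}
\Omega^{n+j}_X/\wedge^n\Omega\cdot\Omega^j_X\big).$$
When $\Omega=f^*\Omega^1_S$ we write $AD^{n,j}(X/S)$.
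\end{defn}

So $AD^{0,j}=CH^j(X)$, and $AD^{1,0}$ is the group of line bundles with a
connection with values in $\Omega^1_X/\Omega$. The complex above is
quasi-isomorphic to
${\rm cone}(\sK_{n+j}\oplus\wedge^n\Omega\cdot\Omega^j_X\to
\Omega^{n+j}_X)[-1]$, and the formulae of \cite{BE}, Definition 2.2, make
$\bigoplus AD^{n,j}$ a commutative ring. We use them with $\alpha=1$. Let
$$\iota:H^{n+j-1}(X,\Omega^{n+j}_X/\wedge^n\Omega\cdot\Omega^j_X)\to
AD^{n,j}$$
be the natural map, and let $[y]\in H^{n+j}(X,\wedge^n\Omega\cdot\Omega^j_X)$
be the image of $y\in AD^{n,j}$. Then $\iota(w)\cdot y=\iota(w\cup[y])$.

Let $E$ have rank $r$. Truncation maps $AD^n(X/S)$ to $AD^{n,0}(X/S)$,
compatibly with products. An integral polynomial $P$ of weight $n$ in the
Chern classes therefore defines $P(E,\nabla)\in AD^{n,0}(X/S)$.

Let $q:Q\to X$ be the bundle of complete flags in $E$. The horizontal
lifting of relative vector fields is dual to a surjection
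$\tau:\Omega^1_Q\to q^*\Omega^1_{X/S}$, whose kernel is an extension
\begin{equation}\label{omega}
0\to q^*f^*\Omega^1_S\to\Omega_\nabla\to\Omega^1_{Q/X}\to0.
\end{equation}
The connection $\tau\circ q^*\nabla$ preserves the tautological flag. Its
graded pieces have classes
$\xi_1,\dots,\xi_r\in AD^{1,0}(Q,\Omega_\nabla)$, and
\begin{equation}\label{flag}
q^*P(E,\nabla)=P(\xi),
\end{equation}
where on the right $c_i$ is replaced by the $i$-th elementary symmetric
function of the $\xi$'s. This is the Whitney formula (\cite{BE}, Theorem
3.11) for the pair $(Q,\Omega_\nabla)$, as used in \cite{BE}, 5.1. Indeed
the constructions of sections 2 and 3 of \cite{BE} require of
$f^*\Omega^1_S$ only that it be a subbundle of $\Omega^1_X$, and they are
functorial in the pair.

We shall compute with monomials in the $\xi$'s by means of the following
identity. Let $(\sA,D)$ be an associative differential graded algebra, and
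let $u_1,\dots,u_n$ be closed elements of degree $2$. For elements
$a=(a_1,\dots,a_n)$ of degree $1$ put
\begin{equation}\label{eta}
l_i=u_i-Da_i,\qquad
\eta(a)=\sum_i l_1\cdots l_{i-1}\,a_i\,u_{i+1}\cdots u_n .
\end{equation}

\begin{lem}\label{id}
Let $b$ be a second such $n$-tuple, $\mu_i=u_i-Db_i$ and $\psi_i=b_i-a_i$.
Then
$$\eta(b)-\eta(a)=\sum_i l_1\cdots l_{i-1}\,\psi_i\,\mu_{i+1}\cdots\mu_n
-D\epsilon,$$
where
$\epsilon=\sum_{i<j}l_1\cdots l_{i-1}\psi_i\mu_{i+1}\cdots\mu_{j-1}b_j
u_{j+1}\cdots u_n$.
\end{lem}
\begin{proof}
One has $D\psi_i=l_i-\mu_i$ and $Db_j=u_j-\mu_j$. The two resulting sums in
$D\epsilon$ telescope. With the evident notation for ordered products,
$$D\epsilon=\sum_j(l_{<j}-\mu_{<j})b_ju_{>j}
-\sum_il_{<i}\psi_i(u_{>i}-\mu_{>i}),$$
which is the assertion.
\end{proof}

The \v Cech cochains $\sC^j(\Omega^i)$ of a covering, placed in bidegree
$(i,j)$ and total degree $i+j$, form such an algebra with the usual signs,
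both for $D=\delta$ and for $D=\delta+d$. Suppose given $n$ line bundles
with connections modulo $\Omega$. Let $g_i$ be their transition cocycles,
let $u_i=d\log g_i$, and let $a_i\in\sC^0(\Omega^1)$ lift the connection
forms, with the sign for which
$$\rho_i=u_i-\delta a_i\in\sC^1(\Omega).$$
By the formulae for the product, the product of the $n$ classes is
represented by
\begin{equation}\label{coc}
\big(\{g_1,\dots,g_n\},\ \pm\eta_\delta(a)\big),\qquad
\eta_\delta(a)=\sum_i\rho_1\cdots\rho_{i-1}a_iu_{i+1}\cdots u_n,
\end{equation}
with a sign depending only on $n$. Note that $\eta_\delta$ is \eqref{eta}
for $D=\delta$.

Now let $g:S\to T$ be smooth and projective of relative dimension $m-1$,
with $T$ smooth. The main case is $m=1$ and $T=S$. Put
$$h=g\circ f,\qquad N=d+m.$$
For $n>m$ one has
$\Omega^n_S\cdot\Omega^{N-n}_X\subset\Omega^2_T\cdot\Omega^{N-2}_X$, so the
transfer of \cite{BE}, section 3, gives a map
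$$h_*:AD^{n,N-n}(X/S)\to
\H^N(X,\sK_N\to h^*\Omega^1_T\otimes\Omega^{N-1}_{X/T})\to AD^1(T).$$
It lifts the direct image of cycles, and
\begin{equation}\label{trace}
h_*\iota(w)=(\sO_T,\ d+\Tr\,w),
\end{equation}
where $\Tr$ is the trace of coherent duality, normalized by a sign.

\begin{defn}
For $P$ of weight $n>m$ and $z\in CH^{N-n}(X)$, put
$$\sL(P,z)=h_*\big(P(E,\nabla)\cdot z\big)\in AD^1(T).$$
\end{defn}

For $T=S$, the class $\sL(c_{d+1},1)$ is the one of \cite{BE}, Corollary
3.15.

A nonzero rational horizontal section of a line bundle with connection has
neither zeros nor poles. Hence restriction to a dense open set is injective
on $AD^1(T)$, and we are free to shrink $T$. The generic fibre of $h$ has
dimension $N-1$, so $H^N(\sK_N)$ vanishes on it. After shrinking $T$ we can
therefore write
\begin{equation}\label{w}
P(E,\nabla)\cdot z=\iota(w),\qquad \sL(P,z)=(\sO_T,\ d+\Tr\,w).
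\end{equation}

\begin{prop}\label{indep}
If $n\ge m+2$, then $\sL(P,z)$ does not depend on the choice of the
relative connection $\nabla$ on $E$.
\end{prop}
\begin{proof}
Let $\nu$ be the relative dimension of $q$, and let $\Xi$ be, up to sign, a
monomial of weight $\nu$ in the $\xi$'s which has degree $1$ on the fibres
of $q$. By \eqref{omega},
\begin{equation}\label{incl}
\wedge^{i+\nu}\Omega_\nabla\subset\Omega^i_S\cdot\Omega^\nu_Q .
\end{equation}
So $P(\xi)\,\Xi$ defines a class in $AD^{n,\nu}(Q/S)$. By \eqref{flag} and
\eqref{w}, its product with $z$ is $\iota(q^*w\cup[\Xi])$. As
$q^*w\cup[\Xi]$ has the same trace as $w$, the transfer of
$P(\xi)\,\Xi\,z$ to $T$ is $\sL(P,z)$, up to a universal sign. Since
$n-1>m$, it suffices to show that the image of $P(\xi)\,\Xi$ in
$AD^{n-1,\nu+1}(Q/S)$ is independent of $\nabla$.

Join two connections by a line $\nabla_t$, and consider one monomial of
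weight $n+\nu$. In \eqref{coc} the $g_i$ do not depend on $t$, and the
$a_i(t)$ can be taken polynomial in $t$. Apply lemma \ref{id} with
$D=\delta$ to $a(t)$ and $a(t')$, and differentiate in $t'$ at $t'=t$. This
gives
$$\frac{d}{dt}\eta_\delta(a(t))=
\sum_i\rho_1\cdots\rho_{i-1}\,\frac{da_i}{dt}\,\rho_{i+1}\cdots\rho_{n+\nu}
+\delta(\hbox{a polynomial in }t).$$
Each summand has $n+\nu-1$ factors in $\Omega_{\nabla_t}$, so it lies in
$\Omega^{n-1}_S\cdot\Omega_Q^{\nu+1}$ by \eqref{incl}. Now integrate from
$0$ to $1$.
\end{proof}

\section{Splitting Principle in characteristic $p$}

In this section the ground field $\kappa$ is algebraically closed of
characteristic $p$. On any $\kappa$-scheme, smooth or not, the inverse
Cartier operator
$$\Car^{-1}:\Omega^n\to\Omega^n/d\Omega^{n-1},\qquad
\Car^{-1}(x)=x^p,\quad\Car^{-1}(dx)=x^{p-1}dx,$$
is additive and multiplicative, with values in the classes of closed forms.
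It fixes the subsheaf $\Omega^n_{\log}$ generated by the forms
$d\log x_1\wedge\dots\wedge d\log x_n$. So $\Car^{-1}-1$ defines a map
$$\Psi:\H^n(X,\Omega^n_{\log}\to\Omega^n_X)\to
H^{n-1}(X,\Omega^n_X/d\Omega^{n-1}_X),$$
and $\Psi(c\cdot z)=\Psi(c)\cup z$ for $z\in H^j(X,\Omega^j_{\log})$.

The definitions of $Q$, $\Omega_\nabla$ and $\xi_i$ make sense over any
base. So do the cocycles \eqref{coc}, with $\Omega^n_{\log}$ in place of
$\sK_n$.

\begin{thm}\label{modp}
Let $f:X\to S$ be a smooth morphism of smooth $\kappa$-varieties, with
$\dim S=m\ge1$ and $\dim X=N=d+m$. Assume that $f$ lifts to a morphism of
smooth $W_2(\kappa)$-schemes, and that $S$ is a union of $m$ affine open
sets. Let $\nabla$ be an integrable relative connection on a bundle $E$ of
rank $r<p$. Let $P$ have weight $n>2m$, and let
$c\in\H^n(X,\Omega^n_{\log}\to\Omega^n_X)$ satisfy
$$q^*c=P(\xi)\quad\hbox{in}\quad
\H^n(Q,\Omega^n_{\log}\to\Omega^n_Q/\wedge^n\Omega_\nabla).$$
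Then $\Psi(c\cdot z)=0$ for every $z\in H^{N-n}(X,\Omega^{N-n}_{\log})$.
\end{thm}

\begin{proof}
We may assume $X$ connected. Let $F:X\to X'$ be the Frobenius relative to
$S$. The complex $F_*\Omega^\bullet_{X/S}$ is $\sO_{X'}$-linear, and its
terms and cohomology sheaves are locally free. Given $Z\to X'$, put
$Y=Z\times_{X'}X$, with projection $\pi:Y\to X$. Then $Y\to Z$ is a finite
flat homeomorphism, and
\begin{equation}\label{dr}
\Omega^\bullet_{Y/Z}=\sO_Z\otimes_{\sO_{X'}}F_*\Omega^\bullet_{X/S},\qquad
\Omega^1_{Y/Z}=\pi^*\Omega^1_{X/S},\qquad
\sH^0(\Omega^\bullet_{Y/Z})=\sO_Z.
\end{equation}
The bundle $\pi^*E$ has an integrable connection relative to $Z$.

\begin{lem}\label{cover}
There is an integral scheme $Z$, projective and generically \'etale of
degree prime to $p$ over $X'$, such that $\pi^*E$ has a complete flag of
subbundles stable under this connection.
\end{lem}
\begin{proof}[proof of lemma]
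Take relative coordinates at the generic point of $X$, with dual vector
fields $\partial_1,\dots,\partial_d$. The operators $\nabla(\partial_i)^p$
are $\kappa(X)$-linear and commute with all the $\nabla(\partial_j)$. Their
characteristic polynomials therefore have coefficients in $\kappa(X')$. Let
$K'$ be the splitting field of these polynomials. Since $r<p$, it is
separable of degree prime to $p$ over $\kappa(X')$. In particular
$K=K'\otimes_{\kappa(X')}\kappa(X)$ is a field.

On a simple subquotient of the connection $E_K$, each
$\nabla(\partial_i)^p$ acts by a scalar $\lambda_i\in K'$. The algebra
$K\langle\partial_1,\dots,\partial_d\rangle/(\partial_i^p-\lambda_i)$ is
central simple of dimension $p^{2d}$ over $K'$ (\cite{BMR}; \cite{OV},
2.1). Its simple modules thus have dimension $p^{d+j}$ over $K'$ for some
$j\ge0$, hence dimension $p^j$ over $K$. As $r<p$, we get $j=0$. So $E_K$
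has a horizontal complete flag.

View this flag as a $K'$-point of the scheme of flags of ranks
$p^d,2p^d,\dots$ in the bundle $F_*E$ on $X'$. Let $Z$ be the normalization
in $K'$ of the closure of its image. On $Z$ we obtain a flag of
$\sO_Z$-subbundles of $\sO_Z\otimes F_*E$. It is stable under $\sO_Y$ and
under $\nabla$, because these are closed conditions.

It remains to see that the graded pieces are invertible $\sO_Y$-modules.
They are flat over $Z$, so it is enough to look at a geometric fibre of
$Y\to Z$. There they are modules with connection over a truncated
polynomial ring, with relations $x_1^p=\dots=x_d^p=0$. Such a module is
free. Indeed, a nonzero relation between minimal generators has positive
order in the $x_i$, and a suitable $\nabla(\partial_i)$ turns it into a
nonzero relation of smaller order. Counting lengths, the rank is one.
\end{proof}

Fix such a $Z$. The scheme $Y$ is integral, being flat over $Z$ with
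generic fibre ${\rm Spec}\,K$. The map $\pi$ is proper and generically
\'etale of degree prime to $p$. In general $Y$ is singular, and we use
K\"ahler differentials on it.

Let $I\subset\Omega^\bullet_Y$ be the ideal generated by $d\sO_Z$, so that
$\Omega^\bullet_Y/I=\Omega^\bullet_{Y/Z}$. It is stable under $d$, and the
image under $\Car^{-1}$ of a section of $I^j$ is locally represented by a
closed section of $I^j$. The sheaf $I\cap\Omega^1_Y$ has generic rank $m$,
so $I^{m+1}$ vanishes at the generic point. Put
$$\sR^i=(\Omega_Y^\bullet/I^{m+1})^i\big/d\Omega^{i-1}_Y .$$

\begin{lem}\label{inj}
The map $\pi^*:H^j(X,\Omega^N_X/d\Omega^{N-1}_X)\to H^j(Y,\sR^N)$ is
injective for all $j$.
\end{lem}
\begin{proof}[proof of lemma]
Let $\tilde Y$ be the normalization of $Y$, with $\tilde\pi:\tilde Y\to X$.
Let $\omega_{\tilde Y}$ be the sheaf of rational $N$-forms which are
regular on the smooth locus of $\tilde Y$. The Cartier operator $\Car$ acts
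on $\omega_{\tilde Y}$. Pullback followed by $\Car$ kills $I^{m+1}$ and the
exact forms, so it defines $H^j(Y,\sR^N)\to H^j(\tilde Y,\omega_{\tilde Y})$.
The composite of this map with $\pi^*$ is $\tilde\pi^*\circ\Car$, and
$\Car:\Omega^N_X/d\Omega^{N-1}_X\to\Omega^N_X$ is bijective.

So we need only that $\tilde\pi^*$ is injective on $H^j(X,\Omega^N_X)$. Now
$\omega_{\tilde Y}$ is the lowest cohomology sheaf of
$\tilde\pi^!\Omega^N_X$, whence a trace
$R\tilde\pi_*\omega_{\tilde Y}\to\Omega^N_X$. Its composite with pullback
is an endomorphism of the line bundle $\Omega^N_X$. At the generic point
this is multiplication by $\deg\pi$, which is invertible.
\end{proof}

\begin{lem}\label{DI}
A product of $m$ classes in the kernel of
$H^2(Z,\sO_Z)\to\H^2(Y,\Omega^\bullet_{Y/Z})$ vanishes in $H^{2m}(Z,\sO_Z)$.
\end{lem}
\begin{proof}[proof of lemma]
Let $U\subset S$ be affine. The Frobenius of $U$ lifts to the given lifting
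of $U$, hence so does the $U$-scheme $X'_U$. By \cite{DI}, 3.5 and 3.6, it
follows that $\sO_{X'}$ is a direct summand of
$\tau_{\le1}F_*\Omega^\bullet_{X/S}$ in the derived category of
$\sO_{X'_U}$-modules. By \eqref{dr} and local freeness, $\sO_Z$ is a direct
summand of $\tau_{\le1}\Omega^\bullet_{Y/Z}$ over $U$. Moreover $\H^2$ of
this truncation injects into $\H^2(\Omega^\bullet_{Y/Z})$. So each of our
classes vanishes over $U$.

Write $S=U_1\cup\dots\cup U_m$, and lift the $i$-th class to cohomology
with supports over $S-U_i$. The product then has empty support.
\end{proof}

The flag of lemma \ref{cover} is a map $s:Y\to Q$ over $X$. That it is
horizontal means that $s^*\Omega^1_Q\to\Omega^1_{Y/Z}$ equals $s^*\tau$.
Hence $s^*\Omega_\nabla$ maps to $I$, and $s^*\wedge^n\Omega_\nabla$ maps to
$I^{m+1}$. Therefore $\pi^*\Psi(c)\in H^{n-1}(Y,\sR^n)$ is an integral
combination of classes of cocycles
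\begin{equation}\label{target}
(\Car^{-1}-1)\,\eta_\delta(a),
\end{equation}
where $u_i,a_i,\rho_i$ are attached as in \eqref{coc} to $n$ line bundles
on $Y$ with integrable connections relative to $Z$. By lemma \ref{inj}, it
suffices to show that \eqref{target} is a coboundary.

We work in $\sA=\sC^\bullet(\Omega^\bullet_Y/I^{m+1})$, with $D=\delta+d$,
for a fine enough affine covering of $Z$. By integrability $da_i\in I$, so
$$l_i=u_i-Da_i=\rho_i-da_i$$
has coefficients in $I$. Choose closed representatives
$a_i'\in\sC^0(\Omega^1_Y)$ of $\Car^{-1}a_i$ and
$\sigma_i\in\sC^1(I\cap\Omega^1_Y)$ of $\Car^{-1}\rho_i$. Applying
$\Car^{-1}$ to $u_i=\delta a_i+\rho_i$ gives
$u_i=\delta a_i'+\sigma_i+de_i$ for some $e_i\in\sC^1(\sO_Y)$. Put
$b_i=a_i'+e_i$. Then
$$\mu_i=u_i-Db_i=\sigma_i+x_i,\qquad x_i=-\delta e_i\in\sC^2(\sO_Y).$$
Modulo $I$ one has $x_i=\mu_i-l_i=-D\psi_i$, where $\psi_i=b_i-a_i$. By
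\eqref{dr}, $x_i$ is thus a cocycle with values in $\sO_Z$, and its class
lies in the kernel considered in lemma \ref{DI}.

The component of bidegree $(n,n-1)$ of $\eta(a)$ is $\eta_\delta(a)$. That
of $\eta(b)$ is $\sum_i\sigma_1\cdots\sigma_{i-1}a_i'u_{i+1}\cdots u_n$,
which represents $\Car^{-1}\eta_\delta(a)$. That of an element of $D\sA$ is
a coboundary in $\sC^{n-1}(\sR^n)$. By lemma \ref{id}, the cocycle
\eqref{target} is cohomologous to the $(n,n-1)$-component of
\begin{equation}\label{sum}
\sum_il_1\cdots l_{i-1}\,\psi_i\,\mu_{i+1}\cdots\mu_n .
\end{equation}

Expand \eqref{sum} into bihomogeneous terms. The factors $\rho$ and
$\sigma$ have bidegree $(1,1)$, the $da$ have bidegree $(2,0)$, the $x$
have bidegree $(0,2)$, and $\psi$ has components $(1,0)$ and $(0,1)$.
Consider a nonzero term of bidegree $(n,n-1)$ with $j$ factors $da$ and
$j'$ factors $x$. Then $j'\le j$. Also $n-1-j'$ of its factors lie in $I$,
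the $da$ among them, so $j\le n-1-j'\le m$. Hence
$$2m\le n-1\le m+j'\le m+j\le 2m .$$
If $n>2m+1$ there is no such term, and we are done.

If $n=2m+1$, then $j=j'=m$ and $i=m+1$. We are left with the
$(n,n-1)$-component of
$$\gamma\cdot x_{m+2}\cdots x_n,\qquad\gamma=l_1\cdots l_m\psi_{m+1}.$$
By lemma \ref{DI}, $x_{m+2}\cdots x_n=\delta v$ with
$v\in\sC^{2m-1}(\sO_Z)$. Since $I^{m+1}=0$ in $\sA$, we have
$\gamma\cdot dv=0$ and $D\gamma=-l_1\cdots l_mx_{m+1}$. Thus
$$\gamma\cdot\delta v=-D(\gamma v)-l_1\cdots l_m\,x_{m+1}\,v .$$
The last term involves only forms of degree $\le2m<n$, so it has no
$(n,n-1)$-component. Hence \eqref{target} is a coboundary in this case too.
\end{proof}

\section{Finiteness via the $p$-curvature}

We return to characteristic zero. We shall use the following theorem, due
to D.~and G.~Chudnovsky for curves (\cite{CC}; see \cite{An}, and
\cite{Bo}, Theorem 2.9). \emph{Let $\omega$ be a closed $1$-form on a
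smooth variety $T$ over a number field. If the $p$-curvature of $d+\omega$
vanishes for almost all primes, then $(\sO_T,d+\omega)$ has finite order in
$AD^1(T)$.} The condition at $p$ amounts to $\Car\omega=\omega$ for the
reduction of $\omega$ (\cite{K}, 7.1).

\begin{thm}\label{main}
Let $X\xrightarrow{f}S\xrightarrow{g}T$ be smooth morphisms of smooth
varieties over a field of characteristic zero, with $f$ proper of relative
dimension $d$ and $g$ projective of relative dimension $m-1$. Let $\nabla$
be an integrable connection on $E$ relative to $S$. Let $P$ be an integral
polynomial in the Chern classes of weight $n>2m$, and let
$z\in CH^{d+m-n}(X)$. Then
$$\sL(P,z)=(g\circ f)_*\big(P(E,\nabla)\cdot z\big)$$
has finite order in $AD^1(T)$.
\end{thm}

\begin{proof}
The data are defined over the function field of a smooth variety over $\Q$,
and spread out over an open subset of it. The total spaces satisfy the
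hypotheses of the theorem over $\Q$, because $\nabla$ is only a relative
connection. The class which they define maps to $\sL(P,z)$. So we may take
$k=\Q$. Shrink $T$ so that it is affine and \eqref{w} holds, and put
$\omega=\Tr\,w$.

Map $\sK_j$ to $\Omega^j_{\log}$, and choose smooth models of $f$, $g$, $E$
and $\nabla$ over $R=\Z[1/M]$. Cohomology commutes with the limit over $M$.
After enlarging $M$, the classes $c=P(E,\nabla)$, $z$ and $w$ are therefore
defined over $R$, and the identities $q^*c=P(\xi)$ and $c\cdot z=\iota(w)$
hold over $R$. Fix a prime $p>\max(r,2)$ not dividing $M$, and let $\kappa$
be an algebraic closure of $\mathbb F_p$.

Let $T_0\subset T_\kappa$ be a smooth locally closed curve. We claim that
\begin{equation}\label{curve}
\Car(\omega|_{T_0})=\omega|_{T_0}.
\end{equation}
To prove this we may shrink $T_0$. Let $X_0\to S_0\to T_0$ be the
restricted family. The generic fibre of $S_0\to T_0$ is projective of
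dimension $m-1$, so we may assume that $T_0$ is affine and that $S_0$ is a
union of $m$ affine open sets. Since $T_R$ is smooth, the map $T_0\to T_R$
lifts to $W_2(\kappa)$, and so does $X_0\to S_0$.

As $\dim S_0=m<n$, the class $c$ restricts to
$\H^n(X_0,\Omega^n_{\log}\to\Omega^n_{X_0})$, and $w$ restricts to a class
$w_0\in H^{N-1}(X_0,\Omega^N_{X_0})$. Theorem \ref{modp} gives
$(\Car^{-1}-1)w_0=0$, that is, $\Car w_0=w_0$. On forms of top degree
$\Car$ is the trace of Frobenius, so it commutes with $\Tr$ by transitivity
of traces. Finally $\Tr\,w_0=\omega|_{T_0}$ by base change. This proves
\eqref{curve}.

Next we show that $\omega$ is closed on $T_\kappa$. Let $t_1,t_2,\dots$ be
\'etale coordinates centred at a closed point, and write
$\omega=\sum\omega_i\,dt_i$. For $\lambda\in\kappa$, restrict $\omega$ to
the curve $t_2=\lambda t_1^{p-1}$, $t_3=t_4=\dots=0$, and expand the result
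as $\sum_j\beta_jt_1^j\,dt_1$. By \eqref{curve} we have
$\beta_{p-1}=\beta_0^p$. Now $\beta_0=\omega_1(0)$ does not depend on
$\lambda$, whereas
$$\beta_{p-1}=\beta_{p-1}|_{\lambda=0}
+\lambda\Big(\frac{\partial\omega_1}{\partial t_2}
-\frac{\partial\omega_2}{\partial t_1}\Big)(0).$$
So the last bracket vanishes. The point and the order of the coordinates
being arbitrary, $d\omega=0$ on $T_\kappa$.

The Cartier operator on closed forms commutes with restriction to curves.
Hence \eqref{curve} implies $\Car\omega=\omega$ on $T_\kappa$. All this
holds for almost all $p$. So $\omega$ is closed in characteristic zero, and
the theorem quoted above applies.
\end{proof}

\begin{cor}\label{cor}
Let $f:X\to S$ be smooth and proper of relative dimension $d\ge2$, and let
$\nabla$ be any relative connection on $E$. Assume that the restriction of
$E$ to the geometric generic fibre admits an integrable connection. Then
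$f_*c_{d+1}(E,\nabla)$ has finite order in $AD^1(S)$. So has
$f_*(P(E,\nabla)\cdot z)$, for all $P$ of weight $n\ge3$ and all
$z\in CH^{d+1-n}(X)$.
\end{cor}
\begin{proof}
There is an integrable relative connection over a finite \'etale cover $S'$
of a dense open subset of $S$. By proposition \ref{indep} and theorem
\ref{main}, both with $m=1$, our class has finite order on $S'$. Now take
the norm.
\end{proof}

Suppose moreover that $f$ is projective, and let $G$ be any bundle on $X$.
By Riemann--Roch, the corollary shows that the class of
$\det Rf_*(E\otimes G)$ in $\Pic(S)\otimes\Q$ depends on $E$ only through
its rank, $c_1(E)$ and $c_2(E)$.

\begin{remark}
The bounds $d\ge2$ and $n\ge3$ in corollary \ref{cor} are sharp. Let $B$ be
an elliptic curve and $S$ the universal vector extension of $\Pic^0(B)$.
The Poincar\'e bundle $\sP$ on $B\times S$ has a relative connection. The
class $f_*c_2(\sP\oplus\sP^{-1})$ comes from a line bundle of degree $2$ on
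$\Pic^0(B)$, so it has infinite order already in $\Pic(S)$. Taking the
product with a projective space, and for $z$ the class of a point in it,
gives examples with $n=2$ for every $d$.
\end{remark}

\section{The image of $c_3$ in a family of surfaces}

In this section $k=\C$.

\begin{thm}\label{ex}
There are a smooth projective surface $V$, a smooth affine surface $S$, and
a bundle $E$ on $X=V\times S$ with a connection $\nabla$ relative to $S$,
such that $f_*c_3(E,\nabla)$ is not flat.
\end{thm}

We first express the curvature by the usual fibre integral.

\begin{lem}\label{cw}
Let $d=\dim S=2$. Let $\D$ be a $C^\infty$ connection on $E$ which has
$(0,1)$-part $\bar\partial$ and induces $\nabla$ along the fibres. Then the
curvature of $f_*c_3(E,\nabla)$ is a nonzero constant times
$\int_{X/S}c_3(\D^2)$.
\end{lem}
\begin{proof}
For a subbundle $\Omega\subset\Omega^1_X$, let $J$ be the ideal of
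$\Omega^\bullet_X$ generated by $\Omega$ and $\Omega^2_X$. The complex
$\sF^n$ of \cite{BE} is $J^n[n]$, and $c_n(E,\nabla)\in AD^n(X/S)$ has an
image in $\H^n(X_{\rm an},\sF^n)$. On the other hand $\D^2$ has
coefficients in the Dolbeault resolution of $J$, and so has the difference
of two choices of $\D$. By transgression, $c_n(\D^2)$ defines a class in
the same group which is independent of $\D$.

The two classes agree, up to the normalization of the Chern forms. For a
line bundle this is the comparison of \v Cech and Dolbeault cocycles. In
general one pulls back to $(Q,\Omega_\nabla)$, where $\D$ may be chosen to
preserve the flag. This pullback is injective by the decomposition of
$\H^*(\sF^n)$ in the proof of \cite{BE}, Theorem 3.7, which is valid in the
analytic topology too.

For $d=\dim S=2$ one has $\sF^3=\Omega^4_X[-1]$ and
$AD^3(X/S)=AD^{3,0}(X/S)$. Write $c_3(E,\nabla)=\iota(w)$ as in \eqref{w}.
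Its image in $\H^3(\sF^3)=H^2(\Omega^4_X)$ is $\pm dw$, and the curvature
of $f_*c_3(E,\nabla)$ is $d\,\Tr\,w=\pm\Tr\,dw$. In Dolbeault cohomology
$\Tr$ is a multiple of the fibre integral.
\end{proof}

\subsection{A Shimura curve}

Consider the curves
$$C_0:\ v^2=u^6+1,\qquad B:\ v^2=w^3+1 .$$
The elliptic curve $B$ has complex multiplication. Put $\alpha=dw/v$, and
let $\gamma=2u\,du/v$ be its pullback to $C_0$ under $w=u^2$.

The function $u^6$ makes $C_0$ a Galois cover of $\P^1$ with ramification
indices $(2,6,6)$. This triangle group is arithmetic, and belongs to the
quaternion algebra over $\Q$ of discriminant $6$ (\cite{Ta}). Let
$\mathfrak o\subset M_2(\R)$ be a maximal order in that algebra, and
$\mathfrak H$ the upper half plane. For a sufficiently small torsion free
subgroup $\Gamma$ of finite index in the units of norm $1$ of
$\mathfrak o$, the curve $C=\Gamma\backslash\mathfrak H$ is thus an \'etale
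cover of $C_0$. Let $M$ be the line bundle of modular forms of weight one
on $C$, so that $M^2\cong\Omega^1_C$.

Let $A\to C$ be the projective family of abelian surfaces with fibres
$\C^2/\mathfrak o\binom{\tau}{1}$, $\tau\in\mathfrak H$ (\cite{KS}). Write
the coordinates on $\C^2$ as $z_j=x_j\tau+x_j'$ with $x_j,x_j'$ real, and
put
$$\theta=d\tau,\qquad\beta_0=-\frac{d\bar\tau}{(\tau-\bar\tau)^2},\qquad
\phi_j=\tau\,dx_j+dx_j',\qquad\chi_j=\frac{\bar\phi_j}{\tau-\bar\tau}.$$
These are forms on $A$ with values in $M^{-2}$, $M^2$, $M^{-1}$ and $M$
respectively. The forms $\theta$ and $\phi_j=dz_j-x_jd\tau$ have type
$(1,0)$, while $\beta_0$ and $\chi_j$ have type $(0,1)$.

The Chern connection on $M^i$ is $D=d+i\,d\tau/(\tau-\bar\tau)$, for
$i\in\Z$. Let $R$ be the curvature of $M$. Using
$dx_j=(\phi_j-\bar\phi_j)/(\tau-\bar\tau)$, one finds
\begin{equation}\label{str}
\begin{gathered}
R=-\beta_0\wedge\theta,\qquad D\theta=0,\qquad D\beta_0=0,\\
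D\phi_j=-\theta\wedge\chi_j,\qquad D\chi_j=-\beta_0\wedge\phi_j .
\end{gathered}
\end{equation}
For a holomorphic section $y$ of $M$, put
$y'=\partial y/\partial\tau+y/(\tau-\bar\tau)$. Then
\begin{equation}\label{maass}
Dy=y'\theta,\qquad\bar\partial y'=-y\beta_0 .
\end{equation}

The class of $\beta_0$ spans $H^1(C,M^2)$. We define a symmetric bilinear
form on $H^0(C,M)$ by $[ss'\bar\gamma]=\langle s,s'\rangle[\beta_0]$.

\begin{lem}\label{matrix}
For $\Gamma$ small enough, there are $y\in H^0(C,M)\otimes M_3(\C)$,
matrices $H,H'\in M_3(\C)$, and a $C^\infty$ section $b$ of
$M^2\otimes M_3(\C)$, such that
$$H'y=yH,\qquad y^2\bar\gamma=(H'-H)\beta_0+\bar\partial b,\qquad
\tr(H'-H)\ne0 .$$
\end{lem}
\begin{proof}
Let $u_1,\dots,u_6$ be the roots of $u^6+1$. The divisor of
$(u-u_i)\,du/v$ on $C_0$ is twice a point, so on $\mathfrak H$ this form is
$\vartheta_i^2\,d\tau$ with $\vartheta_i$ holomorphic. Each $\vartheta_i$
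has weight one and a character of order at most $2$. After shrinking
$\Gamma$ we have $\vartheta_i\in H^0(C,M)$.

The forms $du/v$ and $\gamma$ have opposite parity under $u\mapsto-u$, so
they are orthogonal, and $\langle\vartheta_i,\vartheta_i\rangle\ne0$. For
$i\ne j$ the function $(u-u_i)(u-u_j)$ is not a square on $C_0$. So
$\vartheta_i\vartheta_j\,d\tau$ has trace zero to $C_0$, and
$\langle\vartheta_i,\vartheta_j\rangle=0$. The bilinear form is therefore
nondegenerate of rank $6$ on the span of the $\vartheta_i$.

Choose $s_1,\dots,s_4$ in this span with $\langle s_1,s_2\rangle=-1$,
$\langle s_3,s_4\rangle=2$, and $\langle s_i,s_j\rangle=0$ for all other
pairs $i\le j$. Put
$$y=\begin{pmatrix}3s_1&s_2&s_4\\ s_1&s_2&s_4\\ s_3&0&0\end{pmatrix},\quad
H=\begin{pmatrix}2&0&0\\0&0&0\\0&0&0\end{pmatrix},\quad
H'=\begin{pmatrix}3&-3&0\\1&-1&0\\0&0&2\end{pmatrix}.$$
Multiplying out, $H'y=yH$ and $[y^2\bar\gamma]=(H'-H)[\beta_0]$. The trace
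of $H'-H$ is $2$.
\end{proof}

\subsection{The surface}

Let $A^4$ be the fourth fibre power of $A$ over $C$. It carries forms
$\phi_j,\chi_j$ for $1\le j\le8$. To impose a relation between divisor
classes we take fibre products over a projective space, as in \cite{SV} and
\cite{Ca}.

\begin{lem}\label{surf}
There are a smooth connected projective surface $V$ and a map
$V\to A^4\times B$ with the following properties. The induced map
$V\to C\times B$ is surjective. For some symmetric complex matrix
$(g_{jk})$ and some $(1,0)$-form $\zeta$ on $V$,
$$\Theta:=\sum_{j,k}g_{jk}\,\phi_j\wedge\chi_k
=\bar\gamma\wedge\alpha+\bar\partial\zeta .$$
Here $\gamma$ is pulled back from $C$, and $\alpha$ from the factor $B$.
\end{lem}
\begin{proof}
On $A$, the forms
$$\phi_j\wedge\chi_k+\phi_k\wedge\chi_j=dx_j\wedge dx_k'+dx_k\wedge dx_j'$$
are closed, and their classes span the subspace of $H^2(A,\C)$ on which
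$[2]^*$ acts by $4$. Indeed, by the Leray spectral sequence this subspace
injects into the $\Gamma$-invariants of $H^2$ of a fibre, and these are the
$SL_2$-invariants. Let $L$ be a symmetric relatively ample line bundle on
$A$, trivial along the zero section. Then $c_1(L)$ lies in this subspace.

Because $B$ has complex multiplication, $H^{1,1}(B\times B)$ is spanned by
divisor classes, and so is its two-dimensional part in $H^1\otimes H^1$.
Hence there are line bundles $\Lambda_1,\Lambda_2$ on $C\times B$ with
$$[\bar\gamma\wedge\alpha]\in\C\,c_1(\Lambda_1)+\C\,c_1(\Lambda_2).$$
Take a line bundle $\sH$ on $C\times B$ so ample that $L\otimes\sH$ and the
$L\otimes\sH\otimes\Lambda_i$ are ample on the fourfold $A\times B$.
Sections of their $e$-th powers, for one large $e$, define finite maps
$\varphi_0,\varphi_1,\varphi_2:A\times B\to\P^4$. Let
$W\subset A^4\times B$ be the set of points $(a_1,a_2,a_3,a_4,x)$ with
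$$\varphi_0(a_1,x)=\varphi_1(a_2,x),\qquad
\varphi_0(a_3,x)=\varphi_2(a_4,x).$$
Two surfaces in $\P^4$ always meet, so $W\to C\times B$ is surjective.

Let $V$ be a resolution of an irreducible surface in $W$ which maps onto
$C\times B$. Write $L_i$ for the pullback of $L$ from the $i$-th factor. In
$H^2(V,\Q)$ we have
$$c_1(\Lambda_1)=c_1(L_1)-c_1(L_2),\qquad
c_1(\Lambda_2)=c_1(L_3)-c_1(L_4).$$
So $\bar\gamma\wedge\alpha$ is cohomologous to a form $\Theta$ of the
stated shape. Both are closed of type $(1,1)$, so their difference is
$\bar\partial$-exact.
\end{proof}

\subsection{The connection}

Let $U\ne0$ be a finite dimensional Clifford module for $(g_{jk})$, with
operators $e_j$ satisfying $e_je_k+e_ke_j=g_{jk}$. Put
$\phi=\sum e_j\phi_j$ and $\chi=\sum e_j\chi_j$. From now on we omit the
sign $\wedge$. We have
\begin{equation}\label{cliff}
\phi\chi-\chi\phi=\Theta,\qquad 2\,\tr_U(\phi\chi)=(\dim U)\,\Theta .
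\end{equation}
Consider the $C^\infty$ bundle $(M\oplus M^{-1})\otimes\C^3\otimes U$ on
$V$, of rank $r=6\dim U$. The matrices $y,H,H',b$ act on $\C^3$, so they
commute with the $e_j$. For $t\in\C$ we give this bundle the connection
$D+\omega$, where
$$\omega=\begin{pmatrix}
ty\phi-t^2H'\alpha&\ \ \beta_0-t(y\chi+y'\phi)+t^2(y^2\zeta+b\alpha)\\[2pt]
\theta&-ty\phi-t^2H\alpha\end{pmatrix}.$$
The $(0,1)$-part of $\omega$ has a single nonzero entry,
$\beta=\beta_0-ty\chi$, in the upper right corner.

\begin{lem}\label{type}
The curvature $F$ of $D+\omega$ has type $(2,0)$. Moreover $\tr F=0$, and
$$F_{21}=\theta\big(2ty\phi-t^2(H'-H)\alpha\big).$$
\end{lem}
\begin{proof}
We have $F_{21}=\theta\omega_{11}+\omega_{22}\theta$ and
$\tr F=d\,\tr\,\omega=0$, which gives the last two assertions. Write
$\equiv$ for equality modulo forms of type $(2,0)$. By \eqref{str} and
\eqref{maass}, $d(y\phi)\equiv y\chi\theta$. Hence
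$$F_{11}\equiv R+ty\chi\theta+\beta\theta=0,\qquad
F_{22}\equiv-R-ty\chi\theta+\theta\beta=0 .$$
Next, $F_{12}\equiv D\omega_{12}+\omega_{11}\beta+\beta\omega_{22}$. Again
by \eqref{str} and \eqref{maass},
$$D(y\chi)=y'\theta\chi-y\beta_0\phi,\qquad
D(y'\phi)\equiv-y\beta_0\phi-y'\theta\chi .$$
Together with \eqref{cliff} this gives
\begin{align*}
D\omega_{12}&\equiv2ty\beta_0\phi
+t^2\big(y^2\,\bar\partial\zeta+(\bar\partial b)\alpha\big),\\
\omega_{11}\beta+\beta\omega_{22}&=-2ty\beta_0\phi
+t^2\big((H'-H)\beta_0\alpha-y^2\Theta\big)+t^3(H'y-yH)\alpha\chi .
\end{align*}
In the sum the terms in $t$ cancel. The term in $t^3$ vanishes by lemma
\ref{matrix}. By lemmas \ref{matrix} and \ref{surf}, the coefficient of
$t^2$ is $y^2\bar\gamma\alpha-y^2\bar\gamma\alpha=0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{ex}]
By lemma \ref{type}, $D+\omega$ defines a holomorphic bundle $E_1$ on
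$V\times\A^1$ with a holomorphic connection relative to $\A^1$. The bundle
is the extension of $M^{-1}\otimes\C^3\otimes U$ by $M\otimes\C^3\otimes U$
with class $[\beta]$, which is of degree one in $t$. So it extends to
$V\times\P^1$. The connection is polynomial in $t$, hence meromorphic along
$t=\infty$. By GAGA both are algebraic.

Let $B^0\subset\Pic^0(B)$ be a nonempty affine open set, and choose a
relative connection on the Poincar\'e bundle $\sP$ over $B\times B^0$. Put
$$S=\A^1\times B^0,\qquad E=E_1\otimes\sP .$$
Locally on $B^0$, $\sP$ is the trivial $C^\infty$ bundle with connection
$d+\sigma\bar\alpha+\sigma'\alpha$, where $\sigma$ is a local coordinate
and $\sigma'$ is a holomorphic function of $\sigma$. In lemma \ref{cw} we
may take $\D=D+\omega+\sigma\bar\alpha+\sigma'\alpha$, regarded as a
connection on $V\times S$. With $\dot\omega=\partial\omega/\partial t$,
$$\D^2=F+dt\,\dot\omega+d\sigma\,\bar\alpha+d\sigma'\,\alpha .$$

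A product of three of these terms contributes to the integral over $V$
only if it has type $(2,2)$ on $V$. It must then consist of $F$, the
$(0,1)$-part of $\dot\omega$, and $\bar\alpha$. Put
$$\Delta=\int_V\tr(F\,dt\,\dot\omega)\,d\sigma\,\bar\alpha,\qquad
p_i=\tr\big((\D^2)^i\big).$$
Since $F$ and $\dot\omega^{0,1}$ have trace zero, we find
$$\int_Vp_3=6\Delta,\qquad\int_Vp_1p_2=2r\Delta,\qquad\int_Vp_1^3=0 .$$
Up to normalization $c_3=(p_1^3-3p_1p_2+2p_3)/6$. Its integral is
$(2-r)\Delta$, and $r\ge6$.

It remains to see that $\Delta\ne0$. We have
$\Delta=\pm\,dt\,d\sigma\int_V\tr(F_{21}\,y\chi)\,\bar\alpha$, and the
integral is a polynomial in $t$. By lemma \ref{type} and \eqref{cliff}, its
coefficient of $t$ is $\dim U$ times
$$\int_V\tr(y^2)\,\theta\,\Theta\,\bar\alpha
=\int_V\tr(y^2)\,\theta\,\bar\gamma\,\alpha\,\bar\alpha .$$
Here we used lemma \ref{surf} and Stokes' theorem, $\tr(y^2)\theta$ being a
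holomorphic $1$-form on $C$. By lemma \ref{matrix} the right hand side
equals
$$\deg(V/C\times B)\cdot\tr(H'-H)\cdot\int_C\theta\beta_0\cdot
\int_B\alpha\bar\alpha,$$
which is not zero. Lemma \ref{cw} concludes the proof.
\end{proof}

Thus the hypothesis on the generic fibre in corollary \ref{cor} cannot be
omitted when $d=2$. We have not been able to decide whether it can be
omitted when $d\ge3$. The connection is then flat by \cite{BE}, and
independent of $\nabla$ by proposition \ref{indep}, but lemma \ref{cover}
depends on integrability. For $m\ge2$, we also do not know whether
$f_*(P(E)\cdot z)$ in theorem \ref{main} is already torsion in $CH^m(S)$.

\end{document}
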